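# A short proof that Kustin's complex resolves the universal ring for finite length modules of projective dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal R$ be Hochster's universal ring for resolutions of the form $0\to S^e\to S^{e+g}\to S^g$. Kustin constructed an infinite, characteristic-free complex $\mathbb F$ over a polynomial ring and proved that it resolves $\mathcal R$. We give a short proof, valid over every commutative base ring. At each prime we bound the homology of the fiber of $\mathbb F$ by finding a cone point in a simplicial complex, and we bound the depth by counting parameters. The acyclicity lemma then applies directly. We also recover Kustin's description of the modules in the minimal resolution over a field.

## Introduction.

Let $e$ and $g$ be positive integers and put $f=e+g$. By a theorem of Hochster [6], every acyclic complex $0\to S^e\to S^f\to S^g$ over a commutative noetherian ring arises, by a unique base change, from one such complex over a universal ring $\mathcal R$. A presentation $\mathcal R=\mathcal P/\mathcal J$ is known from the work of Huneke [7], Pragacz and Weyman [13], and Tchernev [16]. Here $\mathcal P$ is the polynomial ring over $\mathbb Z$ in a variable $\mathfrak b$ and the entries of an $f\times e$ matrix $V$ and a $g\times f$ matrix $X$, and

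$$\mathcal J=I_1(XV)+\big(\det X(\bar I)+\nabla_{\bar I,I}\,\mathfrak b\det V(I)\big).\tag{0.1}$$

The index $I$ runs over the $e$-element subsets of $\{1,\dots,f\}$. It selects rows of $V$, its complement $\bar I$ selects columns of $X$, and $\nabla_{\bar I,I}$ is the sign of the permutation $(\bar I,I)$.

The main theorem of Kustin [9, Theorem 6.1] says that an explicit complex $\mathbb F$, recalled in Definition 2.2, resolves this quotient over any noetherian base ring. His proof has three stages.

1. The case $e=1$ is settled by comparing $\mathbb F$ with the known resolution of a Herzog ideal.
2. The complex is cut down to length $eg+1$ by means of the homology calculations of [8].
3. An entry of $V$ is inverted, and the localized complex is compared with the complex for $e-1$.

We know of no other proof. Kustin and Weyman [11] obtain the minimal resolution in characteristic zero by the geometric technique. Sam [15] uses geometry and Lie superalgebras to resolve powers of ideals of maximal minors over the complete intersection defined by $I_1(XV)$.

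Our proof needs none of the three stages. Let $\mathfrak p$ be a prime with residue field $K$. The fiber $\mathbb F\otimes K$ is exact unless $XV=0$ over $K$. If $XV=0$, let $m$ and $n$ be the dimensions of the kernels of $V$ and $X^*$ over $K$. We show that

$$\operatorname H_j(\mathbb F\otimes K)=0\ \text{ for } j>eg+mn+1,\qquad \operatorname{depth}\mathfrak p\ge eg+m^2+mn+n^2,\tag{0.2}$$

where $\operatorname{depth}\mathfrak p$ is the depth of the local ring at $\mathfrak p$. These are the estimates that the acyclicity lemma requires, except when $m=n=0$, and there the multiplier $\mathfrak b$ supplies the missing unit. The term $m^2+n^2$ leaves so much room that a crude vanishing bound suffices.

The complex $\mathbb F$, the use of the acyclicity lemma, and the connection with Segre modules are Kustin's. The simplicial complexes that we use are the chessboard complexes with multiplicities of Bruns and Herzog [2] and Reiner and Roberts [14]; see also [10]. The dimensions of the rank strata of a variety of complexes are classical [3], and we redo the count. Our contribution is the comparison (0.2), made at all primes at once.

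Section 1 contains conventions and the acyclicity criterion. Section 2 defines $\mathbb F$ and checks that it is a complex. The main theorem is proved in section 3. In section 4, which the main theorem does not need, we deduce the description of the minimal resolution given in [9, Theorem 7.6]. No result of [8], [9], or [10] is assumed.

## 1. Preliminary results.

Rings are commutative with one. A complex is *acyclic* if it has no homology in positive degrees, and *exact* if it has no homology. We write $\chi(\mathrm S)$ for $1$ or $0$ according as the statement S is true or false.

Let $F$ be a free module with a given basis. Fix a generator $\omega_F$ of its top exterior power, equal up to sign to the product of the basis vectors. The algebras $\bigwedge F$ and $\bigwedge F^*$ are left modules over each other, with elements of degree one acting as antiderivations. For $u\in F$, $\alpha\in\bigwedge F^*$, $y\in\bigwedge F$, a map $X\colon F\to G$, and $\gamma\in G^*$, we have

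$$[u(\alpha)](\omega_F)=u\wedge\alpha(\omega_F),\qquad ({\textstyle\bigwedge} X)\big([X^*\gamma](y)\big)=\gamma\big(({\textstyle\bigwedge} X)y\big).\tag{1.1}$$

The second identity is the naturality of contraction. For the first, the graded commutator of $u\wedge{}$ with the action of $\alpha$ is the action of $u(\alpha)$, and $u\wedge\omega_F=0$.

**Convention.** If $E$ has basis $\varepsilon_1,\dots,\varepsilon_e$, then the divided power $D_aE$ has the basis of monomials $\varepsilon^{(\mathbf a)}=\prod\varepsilon_k^{(a_k)}$ with $\sum a_k=a$. It is zero for $a<0$. In a formula involving $\varepsilon^{(a)}$, we take $\varepsilon=\sum\sigma_k\varepsilon_k$ with indeterminate coefficients, so that $\varepsilon^{(a)}=\sum\sigma^{\mathbf a}\varepsilon^{(\mathbf a)}$. By comparing coefficients, one may define linear maps on $D_aE$, and verify identities between them, on this single element.

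We use the acyclicity lemma of Peskine and Szpiro [12, Lemme 1.8] in the following form. *Over a noetherian local ring of depth at least $t$, a complex $0\to L_t\to\dots\to L_0$ of finite free modules is acyclic if its homology in positive degrees has finite length.* The next lemma is a standard consequence.

**Lemma 1.2.** *Let $R$ be noetherian and let $\mathbb L\colon\cdots\to L_1\to L_0\to0$ be a complex of finite free $R$-modules. Suppose that for every prime $\mathfrak p$, with residue field $K$, one has $\operatorname H_j(\mathbb L\otimes K)=0$ for all $j>\operatorname{depth}R_{\mathfrak p}$. Then $\mathbb L$ is acyclic.*

*Proof.* If not, localize at a prime $\mathfrak p$ that is minimal among those for which $\mathbb L_{\mathfrak p}$ is not acyclic. The homology in positive degrees now has finite length. Over a local ring, $\mathbb L$ is the direct sum of a split exact complex and a complex $\mathbb L'$ whose differential vanishes modulo the maximal ideal. The rank of $L'_j$ is $\dim\operatorname H_j(\mathbb L\otimes K)$, so $\mathbb L'$ has length at most $\operatorname{depth}R_{\mathfrak p}$. The acyclicity lemma gives a contradiction. ∎

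## 2. The complex $\mathbb F$.

**Data 2.1.** Let $R$ be a ring, let $\mathfrak b\in R$, and let $E\xrightarrow{V}F\xrightarrow{X}G$ be maps of free $R$-modules of ranks $e$, $f=e+g$, and $g$, with given bases. The data is *generic* if $R$ is the polynomial ring over a ring $R_0$ in $\mathfrak b$ and the entries of $V$ and $X$. Put $\Lambda=\bigwedge(E\otimes G^*)$ and

$$B(d)=\Lambda^d,\qquad A(a,c,d)=D_aE\otimes D_cG^*\otimes\Lambda^d\otimes{\textstyle\bigwedge^{a-c+e}}F^*.$$

Let $\kappa$ be the Koszul differential on $\Lambda$ with $\kappa(\varepsilon\otimes\gamma)=\gamma(XV\varepsilon)$. For $\alpha\in\bigwedge^bF^*$, set

$$\xi(\alpha)=\big[({\textstyle\bigwedge} X)(\alpha(\omega_F))\big](\omega_{G^*})\in{\textstyle\bigwedge^{b-e}}G^*,\qquad \eta(\alpha)=\big[({\textstyle\bigwedge} V^*)\alpha\big](\omega_E)\in{\textstyle\bigwedge^{e-b}}E.$$

Given $\varepsilon\in E$ and $\gamma\in G^*$, let $\Psi(\alpha)\in\Lambda$ be the image of $\xi(\alpha)$ under the algebra map induced by $y\mapsto\varepsilon\otimes y$. Let $\Phi(\alpha)\in\Lambda$ be the image of $\eta(\alpha)$ under the algebra map induced by $u\mapsto u\otimes\gamma$. In the notation of [9], these are $\varepsilon^{(b-e)}\bowtie\xi(\alpha)$ and $\eta(\alpha)\bowtie\gamma^{(e-b)}$.

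**Definition 2.2** ([9, Definition 2.4]). Let

$$\mathbb F_j=B(j)\oplus\bigoplus_{a+c+d+1=j}A(a,c,d).$$

On $B(j)$ the differential $\mathbf d$ is $\kappa$. For $x=\varepsilon^{(a)}\otimes\gamma^{(c)}\otimes z\otimes\alpha\in A(a,c,d)$, it is

$$\mathbf dx=\delta x+(-1)^{a+c}(\kappa x+\partial x)+\varphi x,$$

where $\kappa$ acts on the factor $z$ and, with $w=\varepsilon\otimes\gamma$,

$$\begin{aligned}
\delta x&=\varepsilon^{(a-1)}\otimes\gamma^{(c)}\otimes z\otimes[V\varepsilon](\alpha)-\varepsilon^{(a)}\otimes\gamma^{(c-1)}\otimes z\otimes X^*\gamma\wedge\alpha,\\
\partial x&=\varepsilon^{(a-1)}\otimes\gamma^{(c-1)}\otimes w\wedge z\otimes\alpha,\\
\varphi x&=(-1)^{a+d}\chi(c=0)\,\Psi(\alpha)\wedge z+(-1)^d\chi(a=0)\,\mathfrak b\,\Phi(\alpha)\wedge z\ \in B(a+c+d).
\end{aligned}$$

The construction commutes with base change, and $\delta$, $\kappa$, $\partial$ do not depend on the bases.

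**Proposition 2.3.** *$(\mathbb F,\mathbf d)$ is a complex, and $\operatorname H_0(\mathbb F)=R/J$, where $J$ is generated by the entries of $XV$ and the elements $\xi(\alpha)+\mathfrak b\eta(\alpha)$ with $\alpha\in\bigwedge^eF^*$.*

*Proof.* The operator $\delta$ commutes with $\kappa+\partial$. It changes the parity of $a+c$, while $\kappa+\partial$ preserves it. Moreover,

$$(\kappa+\partial)^2x=\kappa(w)\,\varepsilon^{(a-1)}\otimes\gamma^{(c-1)}\otimes z\otimes\alpha=-\delta^2x.$$

Thus $\mathbf d^2x$ has no component in the modules $A$. From (1.1) we get

$$\begin{aligned}
\Psi([V\varepsilon](\alpha))&=\kappa\Psi(\alpha),&\Psi(X^*\gamma\wedge\alpha)&=w\wedge\Psi(\alpha),\\
\Phi(X^*\gamma\wedge\alpha)&=\kappa\Phi(\alpha),&\Phi([V\varepsilon](\alpha))&=w\wedge\Phi(\alpha).
\end{aligned}$$

Write $\Psi$ and $\Phi$ for $\Psi(\alpha)$ and $\Phi(\alpha)$; their degrees are $a-c$ and $c-a$. Then $\mathbf d^2x$ is the sum of

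$$\begin{aligned}
&\chi(c=0)(-1)^{a+d}\big[\kappa(\Psi\wedge z)-\kappa\Psi\wedge z-(-1)^a\Psi\wedge\kappa z\big],\\
&\chi(a=0)(-1)^{d}\,\mathfrak b\big[\kappa(\Phi\wedge z)-\kappa\Phi\wedge z-(-1)^c\Phi\wedge\kappa z\big],\\
&\chi(c=1)(-1)^{a+d}\big[(-1)^{a-1}\Psi\wedge w-w\wedge\Psi\big]\wedge z,\\
&\chi(a=1)(-1)^{d}\,\mathfrak b\big[w\wedge\Phi-(-1)^{c-1}\Phi\wedge w\big]\wedge z.
\end{aligned}$$

The first two lines vanish by the Leibniz rule, and the last two by graded commutativity. The formula for $\operatorname H_0$ is read from $\mathbb F_1=B(1)\oplus A(0,0,0)$. ∎

On basis vectors $\alpha$ of $\bigwedge^eF^*$, the scalars $\xi(\alpha)$ and $\eta(\alpha)$ are the signed complementary minors in (0.1). So $J=\mathcal JR$ for the appropriate sign of $\omega_E$.

The modules $B(d)$ form a subcomplex $\mathbb B$, the Koszul complex of $XV$. We denote the quotient by $\mathbb A$:

$$0\to\mathbb B\to\mathbb F\to\mathbb A\to0.\tag{2.4}$$

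The module $A(a,c,d)$ keeps its position $a+c+d+1$ in $\mathbb A$.

## 3. The complex $\mathbb F$ is acyclic.

**Theorem 3.1.** *If the data of 2.1 is generic over any ring $R_0$, then $\mathbb F$ is a free resolution of $R/J$. In particular, for $R_0=\mathbb Z$ it resolves the universal ring $\mathcal R$ over $\mathcal P$.*

*Proof.* Homology commutes with direct limits, so we may assume that $R_0$ is noetherian. We verify the hypothesis of Lemma 1.2 by means of Lemmas 3.2 and 3.3 below. Let $\mathfrak p$ be a prime of $R$ with residue field $K$. Let $K_1\subseteq K$ be the subfield generated by the images of $R_0$ and of the entries of $V$ and $X$.

If $XV\ne0$ over $K$, then $\mathbb F\otimes K$ is exact by Lemma 3.2(a). Otherwise, let $m=\dim\ker V$ and $n=\dim\ker X^*$, computed over $K$. By Lemma 3.2(b), $\mathbb F\otimes K$ has no homology above degree $eg+mn+1$. By Lemma 3.3,

$$\operatorname{depth}R_{\mathfrak p}\ge eg+mn+m^2+n^2+\chi(\mathfrak b\in K_1).$$

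This is at least $eg+mn+1$ unless $m=n=0$ and $\mathfrak b\notin K_1$. In that case $\mathbb F\otimes K$ is exact by Lemma 3.2(c). ∎

**Lemma 3.2.** *Let the ring of 2.1 be a field $K$. Put $m=\dim\ker V$ and $n=\dim\ker X^*$.*

(a) *If $XV\neq0$, then $\mathbb F$ is exact.*

(b) *If $XV=0$, then $\operatorname H_j(\mathbb F)=0$ for $j>eg+mn+1$.*

(c) *If $XV=0$, $m=n=0$, and some subfield $K_1$ contains the entries of $V$ and $X$ but not $\mathfrak b$, then $\mathbb F$ is exact.*

*Proof.* (a) Choose $w_0\in E\otimes G^*$ with $\kappa(w_0)=1$. Left multiplication by $w_0$ is a contracting homotopy of $\mathbb B$. Left multiplication by $(-1)^{a+c}w_0$ on the factor $\Lambda$ is a contracting homotopy of $\mathbb A$, because it anticommutes with $\delta$ and with $(-1)^{a+c}\partial$. Apply (2.4).

(b) Now $\kappa=0$. Since $\mathbb B$ vanishes above degree $eg$, it suffices to prove the bound for $\mathbb A$.

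*Step 1: removal of $\delta$.* Choose bases $\{\varepsilon_k\}$ of $E$ and $\{\gamma_i\}$ of $G^*$ such that $\varepsilon_1,\dots,\varepsilon_m$ span $\ker V$ and $\gamma_1,\dots,\gamma_n$ span $\ker X^*$. The functionals $X^*\gamma_i$ with $i>n$ are independent and vanish on $\operatorname{im}V$. Let $U$ be a complement to their span in the annihilator of $\operatorname{im}V$, so that $\dim U=m+n$. Complete to a basis of $F^*$ with functionals $u_{m+1},\dots,u_e$ dual to $V\varepsilon_{m+1},\dots,V\varepsilon_e$. Put $\theta=u_{m+1}\wedge\dots\wedge u_e$ and

$$\mathbb A'=\bigoplus_{a,c,d}D_a(\ker V)\otimes D_c(\ker X^*)\otimes\Lambda^d\otimes\big(\theta\wedge{\textstyle\bigwedge^{a-c+m}}U\big).$$

This subspace of $\mathbb A$ is killed by $\delta$ and is stable under $\partial$. We claim that the inclusion $\mathbb A'\subseteq\mathbb A$ is a quasi-isomorphism.

Filter both complexes by the finitely many subcomplexes $\{d\ge d_0\}$. The associated graded differential is $\delta$, so it suffices to prove the claim for $\delta$. The space $D_\bullet E\otimes D_\bullet G^*\otimes\bigwedge F^*$, with differential $\delta$, is the tensor product of the following complexes:

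- $D_\bullet(\ker V)\otimes D_\bullet(\ker X^*)\otimes\bigwedge U$, with zero differential;
- for each $k>m$, the two-term complex $\varepsilon_k^{(a)}\otimes u_k\mapsto\varepsilon_k^{(a-1)}\otimes1$ (all $a\ge0$), which is onto with kernel $K\cdot(1\otimes u_k)$;
- for each $i>n$, the two-term complex $\gamma_i^{(c)}\otimes1\mapsto-\gamma_i^{(c-1)}\otimes X^*\gamma_i$ (all $c\ge0$), which is onto with kernel $K\cdot(1\otimes1)$.

By the Künneth formula, its homology is $D_\bullet(\ker V)\otimes D_\bullet(\ker X^*)\otimes(\theta\wedge\bigwedge U)$. Take the direct summand in which the exterior degree is $a-c+e$, and tensor with $\Lambda^d$. This proves the claim.

*Step 2: a cone point.* Regard the basis vector $\varepsilon_k\otimes\gamma_i$ as the square $(k,i)$ of an $e\times g$ board. Call the square *inner* if $k\le m$ and $i\le n$. A monomial basis vector of $\mathbb A'$ is specified by exponents $a_1,\dots,a_m$ and $c_1,\dots,c_n$, a set $T$ of inner squares, a set $T'$ of other squares, and a monomial in $\bigwedge U$. For $k\le m$ and $i\le n$, put

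$$P_k=a_k+|T\cap\text{row }k|,\qquad Q_i=c_i+|T\cap\text{column }i|.$$

The map $\partial$ adds an inner square $(k,i)$ to $T$ and lowers $a_k$ and $c_i$ by one. Hence $\mathbb A'$ is a direct sum of strands, in each of which all $P_k$, all $Q_i$, the set $T'$, and the monomial in $\bigwedge U$ are fixed. Up to a sign and a reindexing, such a strand is the augmented cochain complex of the simplicial complex

$$\Delta=\{\,T : |T\cap\text{row }k|\le P_k\text{ and }|T\cap\text{column }i|\le Q_i\text{ for all }k,i\,\}.$$

A row has only $n$ inner squares and a column has only $m$. So if $P_k\ge n$ for some $k$ and $Q_i\ge m$ for some $i$, then $(k,i)$ may be added to every face. In that case $\Delta$ is a cone and the strand is exact.

Consider a strand that is not exact, and let $P=\sum P_k$ and $Q=\sum Q_i$. We have just seen that $P\le m(n-1)$ or $Q\le n(m-1)$. Also $-m\le P-Q\le n$, because $P-Q=a-c$ and $\bigwedge^{a-c+m}U\neq0$. In the first case $P+Q\le2P+m\le2mn$, and in the second $P+Q\le2Q+n\le2mn$. Every basis vector of the strand therefore lies in position

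$$a+c+d+1=P+Q-|T|+|T'|+1\le2mn+(eg-mn)+1=eg+mn+1.$$

(c) Carry out Step 1 with the $u_k$ defined over $K_1$. Then $\mathbb A'=\Lambda\otimes\theta$, and the subcomplex $\mathbb B\oplus\mathbb A'$ of $\mathbb F$ has the same homology as $\mathbb F$. Its differential is zero on $\mathbb B$ and sends $z\otimes\theta$ to $\pm\big(\xi(\theta)+\mathfrak b\eta(\theta)\big)z$. The scalars $\xi(\theta)$ and $\eta(\theta)$ lie in $K_1$, and $\eta(\theta)\ne0$ because the $V^*u_k$ form a basis of $E^*$. Since $\mathfrak b\notin K_1$, we have $\xi(\theta)+\mathfrak b\eta(\theta)\neq0$. Thus the differential maps $\mathbb A'$ isomorphically onto $\mathbb B$. ∎

**Lemma 3.3.** *Let the data be generic over a noetherian ring $R_0$, and let $\mathfrak p$ be a prime containing $I_1(XV)$. With $K$, $K_1$, $m$, and $n$ as in the proof of Theorem 3.1,*

$$\operatorname{depth}R_{\mathfrak p}\ge eg+m^2+mn+n^2+\chi(\mathfrak b\in K_1).$$

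*Proof.* Let $K_0$ be the residue field of $\mathfrak q=\mathfrak p\cap R_0$. The local map $(R_0)_{\mathfrak q}\to R_{\mathfrak p}$ is flat, so the depth of $R_{\mathfrak p}$ is at least the depth of the closed fiber [1, Proposition 1.2.16]. That fiber is a localization of a polynomial ring in $f^2+1$ variables over $K_0$. It is regular of dimension $f^2+1-\operatorname{trdeg}(K/K_0)$.

The entries of a $p\times q$ matrix of rank $r$ are rational functions of the $r(p+q-r)$ entries in the rows and columns through a nonzero $r\times r$ minor. So the entries of $V$ contribute at most $(e-m)(f+m)$ to the transcendence degree. Over the field they generate, $X$ factors through $F/\operatorname{im}V$ and is given by a $g\times(g+m)$ matrix of rank $g-n$. This contributes at most $(g-n)(g+m+n)$. Hence

$$\operatorname{trdeg}(K_1/K_0)\le(e-m)(f+m)+(g-n)(g+m+n)=f^2-(eg+m^2+mn+n^2).$$

Finally, $K=K_1(\mathfrak b)$, so $\operatorname{trdeg}(K/K_1)\le1-\chi(\mathfrak b\in K_1)$. ∎

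This completes the proof of the main theorem.

## 4. The minimal resolution.

**Data 4.1.** Let $K$ be a field, $\mathcal P'=K\otimes\mathcal P$, and $\mathcal R'=K\otimes\mathcal R$. Give the entries of $V$, the entries of $X$, and $\mathfrak b$ the degrees $(1,0)$, $(0,1)$, and $(-e,g)$. The complex $\mathbb F$ is homogeneous when $B(d)$ is generated in degree $(d,d)$ and $A(a,c,d)$ in degree $(a+d,g+c+d)$. The linear form $(i,j)\mapsto gi+(e+1)j$ is positive on all the variables, so minimal graded resolutions exist. A subscript $0$ on $E$, $F$, $G$, or $\Lambda$ denotes reduction modulo the variables.

Bigrade $S=K[s_1,\dots,s_e,t_1,\dots,t_g]=\operatorname{Sym}E_0^*\otimes\operatorname{Sym}G_0$ by degree in $s$ and in $t$. The polynomial ring $\mathfrak P=\operatorname{Sym}(E_0^*\otimes G_0)$ acts on $S$ through the products $s_kt_i$. The Segre module $M_\ell$ is the graded $\mathfrak P$-module with $(M_\ell)_n=S_{(n+\ell,n)}$. Put

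$$T^\ell_{p,q}=\operatorname{Tor}_p^{\mathfrak P}(M_\ell,K)_q.$$

Define $\psi\colon D_gE_0\otimes\Lambda_0\to\Lambda_0$ by

$$\psi(\varepsilon^{(g)}\otimes z)=(\varepsilon\otimes\gamma_1)\wedge\dots\wedge(\varepsilon\otimes\gamma_g)\wedge z,$$

where $\gamma_1,\dots,\gamma_g$ is a basis of $G_0^*$. Let $\bar B_0(i)$ be the degree $i$ part of $\operatorname{coker}\psi$. A set of more than $e(g-1)$ squares of the board contains a full row. Hence

$$\bar B_0(i)=0\quad\text{for }i>eg-e.\tag{4.2}$$

**Theorem 4.3** ([9, Theorem 7.6]). *The module $\mathbb X_i$ in the minimal graded $\mathcal P'$-free resolution of $\mathcal R'$ is the tensor product of $\mathcal P'$ with*

$$\begin{aligned}
&\chi(i\le eg-e)\,\bar B_0(i)[-i,-i]\\
\oplus\ &\bigoplus_{(p,q,\ell)}\big(T^\ell_{p,q}\otimes{\textstyle\bigwedge^{\ell+e}}F_0^*\big)[-\ell-q,-g-q]\\
\oplus\ &\chi(i\le eg+1)\,T^{-e}_{i-1-e,\,i-1}[e+1-i,1-i-g].
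\end{aligned}$$

*The sum runs over the triples with $i=\ell+2q-p+1$, $\,1-e\le\ell\le g-1$, and*

$$0\le p\le(e-1)(g-1),\qquad\max\{-\ell,0\}\le q-p\le\min\{g-1-\ell,e-1\}.\tag{4.4}$$

*In particular, $\mathbb X_i=0$ for $i>eg+1$.*

*Proof.* By Theorem 3.1, $\mathbb X_i\cong\mathcal P'\otimes_K\operatorname H_i(\mathbb F\otimes_{\mathcal P'}K)$. Modulo the variables, $\mathbb B$ becomes $\Lambda_0$ with zero differential. The complex $\mathbb A$ becomes the sum, over $-e\le\ell\le g$, of the complexes $\mathbb M_\ell\otimes\bigwedge^{\ell+e}F_0^*$, where

$$\mathbb M_\ell=\bigoplus_{a-c=\ell,\ d}D_aE_0\otimes D_cG_0^*\otimes\Lambda_0^d$$

has differential $\pm\partial$. All that remains of $\varphi$ is $\pm\psi$, on the terms with $(a,c)=(g,0)$.

The complex $(\mathbb M_\ell,\partial)$ is the graded dual of the Koszul complex $M_\ell\otimes\bigwedge(E_0^*\otimes G_0)$. Its homology at $(a,c,d)$ is therefore the dual of $T^\ell_{p,q}$, with $p=d$ and $q=c+d$. This homology lies in position $\ell+2q-p+1$ and has degree $(\ell+q,g+q)$.

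By parts (a) and (b) of Lemma 4.5 below, the summands with $\ell<g$ give the second and third lines of the formula. By part (c) and (4.2), the summand with $\ell=g$ and the complex $\Lambda_0$ together give the first line. Finally, (4.4) implies $\ell+2q-p+1\le eg$. ∎

**Lemma 4.5.**

(a) *If $1-e\le\ell\le g-1$, then $T^\ell_{p,q}=0$ unless (4.4) holds.*

(b) *$T^{-e}_{p,q}=0$ unless $q=p+e\le eg$.*

(c) *The homology of $\mathbb M_g$ is concentrated in the terms with $c=0$, and $\psi$ maps it injectively to $\Lambda_0$.*

*Proof.* We use the well-known local cohomology of Segre modules (compare [4]). Let $\mathfrak m$ be the irrelevant ideal of $\mathfrak P$, so that $\mathfrak mS=(s)\cap(t)$. The Mayer–Vietoris sequence

$$\operatorname H^j_{(s)}(S)\oplus\operatorname H^j_{(t)}(S)\to\operatorname H^j_{\mathfrak m}(S)\to\operatorname H^{j+1}_{(s,t)}(S)$$

shows that, for $-e\le\ell\le g$, the space $\operatorname H^j_{\mathfrak m}(M_\ell)_n$ can be nonzero only in three cases:

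1. $j=e$, $\ell=-e$, and $n=0$;
2. $j=g$, $\ell=g$, and $n=-g$, where the dimension is at most one;
3. $j=f-1$ and $n\le\min\{-e-\ell,-g\}$.

Koszul homology is killed by $\mathfrak m$, so tensoring the Koszul complex with the Čech complex of $\mathfrak m$ does not change its homology. This gives a spectral sequence converging to $T^\ell$, in which the terms contributing to $T^\ell_{p,q}$ are

$$\operatorname H^j_{\mathfrak m}(M_\ell)_n\otimes{\textstyle\bigwedge^{p+j}}(E_0^*\otimes G_0),\qquad q-p=j+n.$$

A nonzero term has $p+j\le eg$. In case 1, then, $q=p+e\le eg$. In case 2, $q=p$. In case 3, the two upper bounds of (4.4) hold. The lower bounds of (4.4) hold for every nonzero $T^\ell_{p,q}$, because $a,c,d\ge0$. When $\ell=-e$ or $\ell=g$, they exclude case 3. This proves (a), (b), and the first assertion of (c).

Let $\ell=g$. Right multiplication by $\Lambda_0$ commutes with $\partial$ and $\psi$. Its transpose makes the spectral sequence one of $\Lambda_0$-modules. There are no terms with $q>p$, and the differentials lower $p$ while preserving $q$. So the terms with $q=p$, which all come from case 2, consist of permanent cycles. It follows that $T^g=\bigoplus_pT^g_{p,p}$ is a quotient of the $\Lambda_0$-module $\bigwedge(E_0^*\otimes G_0)$, which is generated by its top form. Thus $T^g$ is generated by $T^g_{eg-g,\,eg-g}$, a space of dimension at most one.

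The transpose $\psi^*\colon\bigwedge(E_0^*\otimes G_0)\to T^g$ is $\Lambda_0$-linear. It is nonzero on the top form, since $\psi$ maps onto $\Lambda_0^{eg}$ by (4.2). Hence $\psi^*$ is surjective, and $\psi$ is injective on homology. ∎

**Example.** Let $e,g\ge5$. By Theorem 4.3, the Betti number of $\mathcal R'$ in position $8$ and degree $(5,g+5)$ is $\binom fe\dim T^0_{3,5}$. Hashimoto [5] proved that $\dim T^0_{3,5}$ depends on the characteristic of $K$. As Kustin observed, it follows that the graded Betti numbers of $\mathcal R'$ depend on the characteristic, and that $\operatorname{Tor}^{\mathcal P}_\bullet(\mathcal R,\mathbb Z)$ is not a free abelian group.
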